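\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\soc}{{\rm soc}}
\newcommand{\orb}{{\rm Orb}}
\newcommand{\fix}{{\rm Fix}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title[The optimal genus bound in type B]{The optimal genus bound for primitive monodromy groups with two minimal normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider indecomposable coverings of $\mathbb P^1_{\mathbb C}$ of degree $n$ and genus $g$ whose monodromy group has two minimal normal subgroups. Gerhardt, McKemmie and Neftin proved that $g\geq n/5000$, with an exception in degree $168$. We show that the optimal constant is $3/364$. More precisely, outside three explicit cases, $g\leq 1+n/60$ holds exactly when the branch cycles have orders $2,3,7$. We also determine the monodromy group in genus $2$ and, for each fixed simple factor of the socle, the exact order of the largest amount by which $g$ falls below $1+n/84$.
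\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to\mathbb P^1_{\mathbb C}$ be a degree-$n$ branched covering by a compact connected Riemann surface of genus $g$. Assume that $f$ is indecomposable, or equivalently that its monodromy group $G\leq S_n$ is primitive. The program begun by Guralnick and Thompson \cite{GT} asks which groups occur when $g$ is small. Complete lists are sought for $g\leq 2$, see \cite{FGM}, and for fixed $g$ in large degree, see \cite{NZ}.

This paper concerns the primitive groups of Aschbacher--Scott type B, which are those with more than one minimal normal subgroup. Shih \cite{Shih} treated genus $0$, and Salih computed the genus-$1$ coverings of small degree, see \cite[\S1]{GMN}. Gerhardt, McKemmie and Neftin \cite[Theorem 1]{GMN} completed and extended Shih's argument. With the help of computer calculations, they showed that $g<\max\{2,n/5000\}$ forces $n=168$ and $G\cong\PSL_2(7)^2.C_2$.

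We extend this classification to the range $g\leq 1+n/60$. The \emph{type} of $f$ is the list of the orders of its branch cycles.

\begin{theorem}\label{main}
Let $f:X\to\mathbb P^1_{\mathbb C}$ be an indecomposable covering of degree $n$ and genus $g$ whose monodromy group $G$ is of type B. If $g\leq 1+n/60$, then one of the following holds.
\begin{enumerate}
\item $n=168$, $g=1$, $G\cong \PSL_2(7)^2.C_2$, and $f$ has type $(2,3,8)$.
\item $n=60$, $g=2$, $G\cong A_5^2$, and $f$ has type $(2,2,2,3)$.
\item $n=660$, $g=12$, $G\cong\PSL_2(11)^2.C_2$, and $f$ has type $(2,4,5)$.
\item $n=1092$, $g=9$, $G\cong\PSL_2(13)^2$, and $f$ has type $(2,3,7)$.
\item $f$ has type $(2,3,7)$ and $1+19n/1740\leq g\leq 1+n/84$. Equality holds on the left exactly when $G\cong\PSL_2(29)^2$.
\end{enumerate}
All five cases occur, as does the equality on the left in {\rm(5)}.
\end{theorem}

Every covering of type $(2,3,7)$ has $g\leq 1+n/84$. For all other types the theorem gives $g\geq 1+n/60$ outside case (1), with equality precisely in cases (2) and (3). Since $n$ is a power of the order of a nonabelian simple group, we also obtain:

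\begin{corollary}
Let $f$ be an indecomposable covering with monodromy group of type B, other than those in case {\rm(1)}. Then
\[ g\geq \frac{3n}{364}\qquad\text{and}\qquad g\geq 1+\frac{2n}{273},\]
with equality in either bound exactly in case {\rm(4)}. Thus $3/364$ is the largest constant that can replace $1/5000$ in \cite[Theorem 1]{GMN}. Moreover, $g=2$ exactly in case {\rm(2)}.
\end{corollary}

The socle of $G$ is $L^{2t}$ for a nonabelian simple group $L$, and $n=|L|^t$. Case (5) is infinite, and every $L$ appears in it. Our second result gives the sharp second-order term for each $L$.

\begin{theorem}\label{second}
Fix a nonabelian finite simple group $L$. Every indecomposable covering with monodromy group of type B and socle a power of $L$ satisfies
\[ g\geq 1+\frac n{84}-|L|^2\,n^{11/21}.\]
There are a constant $C_L>0$ and such coverings of arbitrarily large degree with
\[ g=1+\frac n{84}-C_L\,n^{11/21}-\frac13\, n^{1/3}-\frac37\, n^{1/7}.\]
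\end{theorem}

As in \cite{Asch,Shih,GMN}, we bound the genus through fixed point ratios, which here are reciprocals of class sizes. We view the branch cycles as a pair of inequivalent generating tuples of the point stabilizer $A\leq\Aut(L^t)$, and estimate each tuple separately. Theorem \ref{main} is then proved in three steps:
\begin{itemize}
\item[1)] outside type $(2,3,7)$, the Riemann--Hurwitz formula for an auxiliary covering gives $t=1$ (Proposition \ref{prop:t});
\item[2)] class sizes reduce the problem to $L=\PSL_2(q)$ (Propositions \ref{prop:socle}--\ref{prop:237});
\item[3)] in most remaining cases the generating tuple is unique up to automorphisms, so that no pair exists.
\end{itemize}
The classification of finite simple groups enters through published tables. The proof needs no further computer calculation, and it does not use the results of \cite{Shih,GMN}.

\section{Preliminaries}\label{sec:prelim}

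\noindent{\it Notation.}
We write $|x|$ for the order of a group element $x$. For a permutation $x$, we write $\fix(x)$ and $\orb(x)$ for its numbers of fixed points and of orbits, so that $\orb(x)=|x|^{-1}\sum_{j=1}^{|x|}\fix(x^j)$. Data on individual simple groups and their automorphism groups are taken from \cite{Atlas}.

\smallskip
\noindent{\it Monodromy.}
A \emph{generating tuple} of a finite group $A$ is a tuple $\ba=(a_1,\dots,a_r)$ with product $1$ that generates $A$. Its \emph{type} is the list of the orders of its nontrivial entries. When studying one tuple we delete trivial entries and use braid moves to make the orders nondecreasing. Two generating tuples are \emph{equivalent} if an automorphism of $A$ takes one to the other.

By Riemann's existence theorem, a generating tuple and a transitive action of degree $d$ define a covering of $\mathbb P^1_{\mathbb C}$, and all coverings arise in this way. The genus $g$ is given by
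\begin{equation}\label{RH}
2g-2=(r-2)d-\sum_i\orb(a_i).
\end{equation}
In particular $\sum_i\orb(a_i)\leq (r-2)d+2$. Put
\[\mu=\mu(\ba)=\sum_i\Bigl(1-\frac1{|a_i|}\Bigr)-2.\]
A nonsolvable finite group acting faithfully on a Riemann surface of genus at most $1$ is $A_5$ acting on the sphere. Hence for nonsolvable $A$ we have $\mu>0$, unless $A=A_5$ and the type is $(2,3,5)$.

\smallskip
\noindent{\it Primitive groups.}
A group $G$ of type B has the following form, see \cite[Ch.~4]{DM}. Let $N=L_1\times\dots\times L_t\cong L^t$, and identify $N$ with its group of inner automorphisms. There is a group $N\leq A\leq\Aut(N)$, whose action $\rho:A\to S_t$ on the factors is transitive, such that
\[ G=\{(a,b)\in A\times A: aN=bN\}\]
acts on $N$ by $u\mapsto aub^{-1}$. Thus $n=|N|$. Put $c(a)=[N:C_N(a)]$, and note that $c(a)\geq c(a^j)$. We have
\begin{equation}\label{fix}
\fix(a,b)=\begin{cases} n/c(a)&\text{if $a$ and $b$ are $N$-conjugate,}\\ 0&\text{otherwise.}\end{cases}
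\end{equation}
By Goursat's lemma, elements $x_i=(a_i,b_i)\in G$ form a generating tuple of $G$ if and only if $\ba=(a_i)$ and $\bb=(b_i)$ are \emph{inequivalent} generating tuples of $A$. We then call $(\ba,\bb)$ a \emph{system}. Its genus is that of the corresponding degree-$n$ covering.

The \emph{powers of $\ba$} are the elements $a_i^j$ with $1\leq j<|a_i|$. We give $a_i^j$ the \emph{weight} $1/|a_i|$, so the total weight is $\mu+2$. Put
\[\delta=\delta(\ba)=\sum_i\frac1{|a_i|}\sum_{j=1}^{|a_i|-1}\frac1{c(a_i^j)},\]
and call $\ba$ \emph{small} if $\mu-\delta\leq 1/30$.

\smallskip
\noindent{\it Preliminary lemmas.}

\begin{lemma}\label{lem:genus}
A system $(\ba,\bb)$ of genus $g$ with entries $x_i=(a_i,b_i)$ satisfies
\[\frac{2(g-1)}n\geq \mu(\ba)-\delta(\ba)+\sum_i\Bigl(\frac1{|a_i|}-\frac1{|x_i|}\Bigr).\]
In particular, if $g\leq 1+n/60$, then $\ba$ and $\bb$ are both small.
\end{lemma}
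\begin{proof}
Let $0<j<|x_i|$. By \eqref{fix}, $\fix(x_i^j)$ is zero if $a_i^j=1$, and is at most $n/c(a_i^j)$ otherwise. Hence $\sum_i\orb(x_i)/n\leq\sum_i 1/|x_i|+\delta(\ba)$. Now apply \eqref{RH}. The same argument applies to $\bb$.
\end{proof}

The first part of the next lemma is a standard device, cf.\ \cite[\S2]{FGM}.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item Let $u,v$ be two entries of a generating triple of $A$. Then $N$ lies in a subgroup generated by $|v|$ conjugates of $u$, and $c(u)\geq n^{1/|v|}$.
\item If a generating triple of $S_m$, $m\geq5$, contains a transposition, then its other entries have orders $m$ and $k(m-k)$, where $0<k<m$ and $\gcd(k,m)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $\langle v\rangle$-conjugates of $u$ generate a normal subgroup with cyclic quotient, which therefore contains $N$. So their centralizers in $N$ intersect trivially.

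(2) By \eqref{RH} the other two entries have at most three cycles in total. So they have cycle types $(m)$ and $(k,m-k)$, and the transposition exchanges two points at distance $k$ along the $m$-cycle. The residue classes modulo $\gcd(k,m)$ along that cycle are blocks, whence $\gcd(k,m)=1$.
\end{proof}

We use Macbeath's method of traces \cite{Mac}. Two matrices in ${\rm SL}_2(\overline{\mathbb F}_p)$ with traces $\tau_1,\tau_2$, whose product has trace $\tau_3$, are irreducible if and only if $\tau_1^2+\tau_2^2+\tau_3^2-\tau_1\tau_2\tau_3\neq4$. In that case the three traces determine the pair up to conjugacy.

\begin{lemma}\label{lem:rigid}
Let $q\geq 5$ be a power of the prime $p$, and let $\PSL_2(q)\leq A\leq\PGL_2(q)$. Let $\ba,\bb$ be generating triples of $A$ of the same type $(2,\ell,m)$, with $\ell\in\{3,4,6,p\}$. If $a_3$ and $b_3$ are conjugate in $\Aut(\PSL_2(q))$, then $\ba$ and $\bb$ are equivalent. This is always so if $m=p$, or if $p$ generates $(\mathbb Z/m)^\times/\{\pm1\}$.
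\end{lemma}
\begin{proof}
After applying a field automorphism to $\ba$, we may lift $a_2,a_3$ and $b_2,b_3$ to irreducible pairs in ${\rm SL}_2(\overline{\mathbb F}_p)$ with the same traces. Both products have trace $0$, so the pairs are conjugate. For the last claim, $\PGL_2(q)$ has one class of elements of order $p$. The class of an element of order $m>2$ prime to $p$ is determined by its ratios of eigenvalues $\zeta^{\pm1}$, which the Frobenius map raises to the power $p$.
\end{proof}

Let $c_L$ be the minimum of $[L:C_L(a)]$ over $1\neq a\in\Aut(L)$.

\begin{lemma}\label{lem:classes}
Let $N=L$ be simple and $1\neq a\in\Aut(L)$.
\begin{enumerate}
\item Let $L=A_m$, $m\geq7$. Then $c(a)\geq21$ for a transposition and $c(a)\geq70$ for a $3$-cycle. All other $a$ have $c(a)\geq105$. This last bound improves to $280$ if $|a|=3$, to $504$ if $|a|=5$, and to $378$ if $m\geq9$.
\item Let $L=\PSL_2(q)$, $q\geq5$, and $a\in\PGL_2(q)$. Then $c(a)$ is $(q^2-1)/\gcd(2,q-1)$ if $a$ is unipotent, $q(q\pm1)/2$ if $a$ is a semisimple involution, and $q(q\pm1)$ otherwise. Moreover $c_L>245$, except as follows:
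\[\begin{array}{c|ccccccccccc}
q&5&7&8&9&11&13&16&17&19&25&49\\\hline
c_L&10&21&56&15&55&78&68&136&171&65&175
\end{array}\]
\item For all other $L$ with $|L|\leq3\cdot10^6$ one has $c_L>245$, except as follows:
\[\begin{array}{c|ccccccc}
L&\PSL_3(3)&\PSL_3(4)&\PSU_3(3)&\PSU_3(4)&\PSU_4(2)&\PSp_6(2)&M_{11}\\\hline
c_L&104&120&56&195&36&63&165
\end{array}\]
\item For all remaining $L$ one has $c_L\geq117$.
\end{enumerate}
In particular $c(a)\geq15$, unless $L=A_5$ and $a$ is a transposition or a $5$-cycle, where $c(a)=10$ or $12$ respectively. Also $c(a)\geq20$ if $|a|=3$.
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from the usual centralizer formulas. In (2), an element of prime order $r$ outside $\PGL_2(q)$ is conjugate to a field automorphism, with centralizer $L\cap\PGL_2(q^{1/r})$. The other groups in the range of (3) are ${\rm Sz}(8)$, $M_{12}$, $\PSU_3(5)$, $J_1$, $\PSL_3(5)$, $M_{22}$, $J_2$, $\PSp_4(4)$ and $\PSL_3(7)$, and the values are read from \cite{Atlas}.

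A counterexample to (4) has a proper subgroup of index at most $116$. By the tables of primitive groups \cite[App.~B]{DM}, it is one of $\PSL_3(8)$, $\PSL_3(9)$, $\PSL_4(3)$, $\PSL_4(4)$, $\PSL_5(2)$, $\PSL_6(2)$, $\PSU_4(3)$, $M_{23}$, $M_{24}$, ${\rm HS}$. The centralizer orders in \cite{Atlas} and \cite[Ch.~3]{BG} give $c_L\geq117$ for these groups. The final assertions follow on inspecting $A_5$ and $A_6$.
\end{proof}

\section{Proof of Main Theorem}

We keep the notation of \S\ref{sec:prelim}. In Propositions \ref{prop:t}--\ref{prop:237}, $\ba$ is a single generating tuple of $A$.

Let $H=(\mu+2)/\delta$ be the weighted harmonic mean of $c$ over the powers of $\ba$. The only type with $0<\mu\leq1/30$ is $(2,3,7)$, where $\mu=1/42$. A small tuple with $\mu>1/30$ has $\delta\geq\mu-1/30$ and $H\leq(\mu+2)/(\mu-1/30)$. Listing the types by increasing $\mu$, we get:
\begin{equation}\label{table}
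\begin{array}{c|c|c|c}
\text{type}&\mu&\text{lower bound on }\delta&\text{upper bound on }H\\\hline
(2,3,8)&1/24&1/120&245\\
(2,4,5)&1/20&1/60&123\\
(2,3,9)&1/18&1/45&93\\
(2,3,10)&1/15&1/30&62\\
(2,3,11)&5/66&7/165&49\\
(2,3,12),(2,4,6),(3,3,4)&1/12&1/20&42\\
(2,3,13)&7/78&11/195&38\\
\text{all others}&\geq2/21&13/210&34
\end{array}
\end{equation}
Moreover $H<17$ if $\mu\geq1/6$, which includes all tuples of length at least $4$.

\begin{proposition}\label{prop:t}
If $t\geq2$, then every small tuple has type $(2,3,7)$.
\end{proposition}
\begin{proof}
If $h\in A$ and $\rho(h)$ has $k$ cycles, then
\begin{equation}\label{cycles}
c(h)=|L|^{t-k}\prod_{j=1}^k[L:C_L(u_j)],
\end{equation}
where $u_j\in\Aut(L)$ is the product of the components of $h$ along the $j$th cycle. Let $\nu(h)$ be the number of factors $L_s$ centralized by $h$. Call $h$ \emph{concentrated} if $\nu(h)=t-1$. Call $h$ a \emph{swap} if it is an involution that exchanges two factors and centralizes the rest. By \eqref{cycles} and Lemma \ref{lem:classes}:
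\begin{itemize}
\item a swap has $c=|L|\geq60$, and any other $h$ with $\rho(h)\neq1$ has $c\geq600$;
\item an element $h\neq1$ that is neither concentrated nor a swap has $c\geq100$, with $c\geq400$ if $|h|=3$ and $c\geq144$ if $|h|=5$.
\end{itemize}

Let $B=N_A(L_1)/C_A(L_1)$, an almost simple group with socle $L$. Consider the covering $Z\to\mathbb P^1_{\mathbb C}$ given by $\ba$ and the action on the cosets of $C_A(L_1)$. It has degree $t|B|$, and $h$ has fixed point ratio $\nu(h)/t$ in this action. Since $B$ acts faithfully on $Z$, we have $(2g_Z-2)/|B|\geq-\epsilon$, where $\epsilon=1/30$ if $B=A_5$ and $\epsilon=0$ otherwise. So \eqref{RH} gives
\begin{equation}\label{aux}
\sum_i\frac1{|a_i|}\sum_{j=1}^{|a_i|-1}\nu(a_i^j)\leq t\mu+\epsilon .
\end{equation}
Hence the total weight $\pi$ of the concentrated powers of $\ba$ is at most $2\mu+\epsilon$. Concentrated elements have $c\geq10$, and $c\geq12$ if $B=A_5$. Thus
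\[\delta\leq\frac{\mu+2}{60}+\frac{2\mu}{12}\quad\text{if }B\neq A_5,\qquad
\delta\leq\frac{\mu+2}{60}+\frac{2\mu+1/30}{15}\quad\text{if }B=A_5.\]
Suppose $\ba$ is small and not of type $(2,3,7)$. These bounds give $\mu\leq4/49$ and $\mu\leq62/765$ respectively, so $\mu<1/12$. The type is therefore $(2,4,5)$ or $(2,3,m)$ with $8\leq m\leq11$.

Now $\pi<1/5$, and $\pi<1/8$ in type $(2,3,8)$. If an entry of order $e$ has a concentrated power, then it has one of prime order $p$, and $\pi\geq(p-1)/e$. So no power is concentrated, except possibly $a_3^5$ in type $(2,3,10)$. For $m=9,11$ we get $\delta\leq\frac1{120}+\frac1{600}+\frac1{100}=\frac1{50}$. For $m=10$ we get $\delta\leq\frac1{50}+\frac1{100}$. Both contradict \eqref{table}.

In types $(2,4,5)$ and $(2,3,8)$, let $v$ be the entry of odd order and $w$ the entry of order $4$ or $8$. Then $\rho(a_1)\neq1$ and $\rho(w)\neq1$, since in each case the other two entries have coprime orders. So odd powers of $w$ have $c\geq600$. Even powers of $w$ are not swaps. If $a_1$ is not a swap, the two types give respectively
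\[\delta\leq\tfrac1{1200}+\tfrac1{180}+\tfrac1{1200}+\tfrac1{400}<\tfrac1{60},\qquad
\delta\leq\tfrac1{1200}+\tfrac1{600}+\tfrac1{1200}+\tfrac3{800}<\tfrac1{120}.\]
Here the terms come from $a_1$, the powers of $v$, the odd powers of $w$ and the even powers of $w$.

If $a_1$ is a swap, then \eqref{aux} gives $(t-2)/2\leq t/20+1/30$, so $t=2$. Then $N_A(L_1)=\langle v,v^{a_1}\rangle$ is generated by elements of odd order, so $B\neq S_5$. Hence the nontrivial even powers of $w$ have $c\geq15^2$. In type $(2,3,8)$ the group $B$ contains an element of order $4$, so $L\neq A_5$ and $c(a_1)\geq168$. The two bounds become
\[\delta\leq\tfrac1{120}+\tfrac1{180}+\tfrac1{1200}+\tfrac1{900}<\tfrac1{60},\qquad
\delta\leq\tfrac1{336}+\tfrac1{600}+\tfrac1{1200}+\tfrac1{600}<\tfrac1{120}.\]
All four bounds contradict \eqref{table}.
\end{proof}

\begin{proposition}\label{prop:socle}
If $t=1$ and $L$ is not isomorphic to a group $\PSL_2(q)$, then every small tuple has type $(2,3,7)$.
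\end{proposition}
\begin{proof}
Let $\ba$ be a small tuple of another type. We first use \eqref{table} to show that its type is $(2,3,8)$.

\emph{Suppose $L=A_m$, $m\geq7$.} Since $H\geq21$, we have $\mu<1/6$ and $\ba$ is a triple. No entry is a transposition, as otherwise $\mu\geq\frac12-\frac16-\frac17>\frac16$ by Lemma \ref{lem:gen}(2). An entry with a transposition among its powers thus has order at least $6$. A cyclic group contains at most one transposition and two $3$-cycles. So the mean of $1/c$ over the nontrivial powers of any entry is at most $\frac15(\frac1{21}+\frac2{70}+\frac2{105})=\frac2{105}$, and $H>52$. This leaves the first four rows of \eqref{table}. By Lemma \ref{lem:gen}(1), $a_2$ is not a $3$-cycle. The types $(2,4,5)$, $(2,3,9)$ and $(2,3,10)$ are excluded by the respective bounds on $\delta$
\[\tfrac5{4\cdot105}+\tfrac4{5\cdot504}<\tfrac1{60},\qquad
\tfrac1{210}+\tfrac1{420}+\tfrac8{9\cdot70}<\tfrac1{45},\qquad
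\tfrac1{210}+\tfrac1{420}+\tfrac9{10}\cdot\tfrac2{105}<\tfrac1{30}.\]

\emph{Suppose $L=\PSU_4(2)$.} Since $H\geq36$, the type is one of those named in \eqref{table}. The nontrivial automorphisms with $c<240$ are the negatives of reflections in $\Aut(L)\cong{\rm SO}_5(3)$, with $c=36$ or $45$, and the transvections of $L\cong\PSp_4(3)$, with $c=40$. Four of the former, or three of the latter, generate a reducible group. So by Lemma \ref{lem:gen}(1) none of them is an entry of $\ba$. Their total weight $W$ among the powers of $\ba$ is then at most $1/4$ in types $(2,4,5)$ and $(2,3,9)$, and at most $3/4$ in every type. The bound $\delta\leq2.1/240+W/36$ is less than $1/60$ and $1/30$ respectively. This leaves only $(2,3,8)$.

\emph{For all other $L$} we have $56\leq c_L\leq245$, so only the first four rows of \eqref{table} are possible. The groups $\PSL_3(3)$ and $\PSU_3(3)$ have no automorphisms of order $5$ or $9$. The others have $c_L\geq63$, which excludes $(2,3,10)$. Type $(2,3,9)$ requires $L=\PSp_6(2)$. There all elements of order greater than $2$ have $c\geq672$, so $\delta\leq\frac1{126}+\frac{14}{9\cdot672}<\frac1{45}$. Type $(2,4,5)$ requires $L=\PSL_3(4)$, $L=\PSp_6(2)$, or $n>3\cdot10^6$. In each case Lemmas \ref{lem:gen}(1) and \ref{lem:classes} give
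\[\delta\leq\frac3{4c_L}+\frac{13}{10\sqrt n}<\frac1{60}.\]

It remains to exclude type $(2,3,8)$, where $\delta\geq1/120$. For $L$ as in Lemma \ref{lem:classes}(4), the bounds $c(a_2),c(a_3)\geq\sqrt n$ give
\[\delta\leq\frac7{8\cdot117}+\frac7{6\sqrt{3\cdot10^6}}<\frac1{120}.\]
For $L=A_m$, no power of $\ba$ is a transposition or a $3$-cycle. So $H\geq378$ if $m\geq9$, while $S_7$ has no element of order $8$. For the eight groups left we use
\begin{equation}\label{238}
\delta\leq\frac1{2c(a_1)}+\frac2{3c(a_2)}+\frac1{8c(a_3^4)}+\frac3{4c(a_3^2)}
\end{equation}
and the following lower bounds, each row of which gives $\delta<0.008<1/120$.
\[\begin{array}{c|cccc}
L&c(a_1)&c(a_2)&c(a_3^4)&c(a_3^2)\\\hline
A_8&105&1120&105&1260\\
\PSL_3(3)&117&624&117&702\\
\PSL_3(4)&120&336&120&1260\\
\PSU_3(3)&252&672&63&378\\
\PSU_3(4)&195&4160&195&195\\
\PSU_4(2)&540&240&45&540\\
\PSp_6(2)&315&672&63&672\\
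M_{11}&165&440&165&990
\end{array}\]
These bounds follow from the orders of the elements and the restrictions below.
\begin{itemize}
\item For $A_8$, the entry $a_2$ is not a $3$-cycle and $a_3$ is an $8$-cycle.
\item By Lemma \ref{lem:gen}(1), $a_2$ is not a transvection of $\PSL_3(3)$ or $\PSU_3(3)$, and $a_1$ is not a transvection of $\PSp_6(2)$. Also $a_3^2\in L$ whenever $|\Out(L)|\leq2$.
\item For $\PSU_4(2)$, all entries have $c\geq240$, as shown above. Since $L$ has no element of order $8$, both $a_3$ and $a_1$ are outer.
\item In the degree-$36$ action of $\PSU_3(3)$, an involution has $24$ cycles. As $24+12+5>38$, \eqref{RH} shows $A\neq L$. So $a_1$ and $a_3$ are outer, and the $L$-class of $a_3^2$ is $A$-invariant. The two classes of elements of order $4$ of size $63$ are fused in $A$, so $c(a_3^2)=378$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:psl}
Let $N=\PSL_2(q)$, $q\geq5$. A small tuple $\ba$ not of type $(2,3,7)$ satisfies one of the following.
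\begin{enumerate}
\item $q=5$, and either $\ba$ is a triple containing an involution, or $A=A_5$ and the type is $(3,3,5)$ or $(2,2,2,3)$.
\item $q=7$ and the type is $(2,3,8)$, $(2,4,6)$ or $(2,4,7)$.
\item $q=9$, $A\leq\PGL_2(9)$, and the type is $(2,3,8)$, $(2,3,10)$ or $(2,4,5)$.
\item $q=8$, $11$ or $17$, and the type is $(2,3,9)$, $(2,4,5)$ or $(2,3,8)$ respectively.
\end{enumerate}
\end{proposition}
\begin{proof}
Only the values of $q$ in Lemma \ref{lem:classes}(2) can occur. First let $q\neq5,7,9$. Then $H\geq55$, so the type is in the first four rows of \eqref{table}. For $q=8,11,13,17,19$, the element orders and the values of $c_L$ leave only (4) and type $(2,3,10)$ with $q=11$. The latter has $\delta\leq\frac3{5\cdot55}+\frac{22}{15\cdot110}<\frac1{30}$.

For $q=16,25,49$ we have $c_L\geq65$ and $9\nmid|\Aut(L)|$, so the type is $(2,4,5)$ or $(2,3,8)$. As $\Out(L)$ is abelian, $[A:L]\leq2$. So every nontrivial power of $a_2$ or $a_3$ has a nontrivial power in $L$. It therefore has $c\geq240$, $300$, $1176$ for the three values of $q$. In type $(2,4,5)$ this gives $\delta\leq\frac1{130}+\frac{31}{20\cdot240}<\frac1{60}$. Consider type $(2,3,8)$. Here $q\neq16$, since $a_3^2\in L$ has order $4$. For $q=49$, \eqref{238} gives $\delta<0.005$. For $q=25$, the bound $H\leq245$ forces $a_1$ to be conjugate to a field automorphism. The entries then have at least $16+9+4>28$ cycles on the $26$ points of the projective line, contrary to \eqref{RH}.

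Now let $q=5,7,9$, and let $o(a)$ be the number of orbits of $a$ on $L$ under conjugation. Then
\begin{equation}\label{orbits}
n(\mu-\delta)=\sum_i\bigl(n-o(a_i)\bigr)-2n,
\end{equation}
and the values of $o(a)$ are as follows.
\[\begin{array}{c|cccccccc}
|a|&2&3&4&5&6&7&8&10\\\hline
q=5&32,\,33&22&17&16&13&&&\\
q=7&87,\,88&58&46&&31&30&25&\\
q=9&184,\,185,\,192&126&93,\,94&76&68&&49&41
\end{array}\]
Type $(2,2,2,2)$ is impossible, as it has $\mu=0$. So by \eqref{orbits} a small tuple of length at least $4$ has $q=5$ and type $(2,2,2,3)$. If $A=S_5$, then exactly two entries are transpositions. The entries then have $14>12$ cycles on five points, contrary to \eqref{RH}.

A triple is small exactly when $\sum_i o(a_i)\geq58$, $163$, $348$ for $q=5,7,9$ respectively. This gives (1), since type $(3,3,4)$ cannot occur in $S_5$, and it gives (2). For $q=9$ it leaves $(2,3,8)$, $(2,3,10)$, $(2,4,5)$ and $(2,4,6)$. Elements of order $3$, $5$ or $6$ lie in $S_6$. So if $a_1\in S_6\setminus A_6$, then $A=S_6$. After an automorphism $a_1$ is a transposition, and Lemma \ref{lem:gen}(2) gives type $(2,5,6)$, a contradiction. Hence $a_1\in\PGL_2(9)$ and $o(a_1)\leq185$. This excludes $(2,4,6)$, as $185+94+68<348$. In the other three types $A$ is generated by $a_1$ and an element of odd order, so $A\leq\PGL_2(9)$.
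\end{proof}

\begin{proposition}\label{prop:237}
Let $\ba$ have type $(2,3,7)$. Then either $A\cong\PSL_2(q)$ for some $q$, or $\delta<2/1015$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:gen}(1), $c(a_1)\geq n^{1/3}$ and $c(a_2),c(a_3)\geq n^{1/2}$. Thus
\begin{equation}\label{generic}
\delta=\frac1{2c(a_1)}+\frac2{3c(a_2)}+\frac6{7c(a_3)}\leq\frac1{2n^{1/3}}+\frac{32}{21n^{1/2}}.
\end{equation}
This is less than $2/1015$ for $n\geq3\cdot10^7$. If $t>1$, then $\rho(a_3)$ has order $7$, so $n\geq60^7$. We may therefore assume that $t=1$ and $n<3\cdot10^7$. As $A$ is perfect and $\Out(L)$ is solvable, $A=L$. Suppose $L$ is not a group $\PSL_2(q)$.

If $n<10^6$, then $L=J_1$ or $J_2$, by Conder's list of the Hurwitz groups of order less than $10^6$ \cite{Con}. For these two groups and for $\PSp_6(2)$, the classes allowed by the bounds above satisfy $c(a_1)\geq315$, $c(a_2)\geq2240$ and $c(a_3)\geq25080$. Hence $\delta<0.00193<2/1015$.

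The other simple groups with $10^6\leq n<3\cdot10^7$ and $7\mid n$ are $A_{10}$, $A_{11}$, $\PSL_3(7)$, $\PSL_3(8)$, $\PSL_5(2)$, $\PSU_3(7)$, $\PSU_3(8)$, $\PSU_4(3)$, $G_2(3)$ and $M_{23}$. All have $n>1.8\cdot10^6$. Their involutions have $c\geq630$, except for the transvections of $\PSL_5(2)$, which Lemma \ref{lem:gen}(1) excludes. So $\delta\leq\frac1{1260}+\frac{32}{21\sqrt n}<0.00194<2/1015$.
\end{proof}

We now compare the two tuples of a system, keeping any trivial entries.

\begin{proposition}\label{prop:orders}
If a system $(\ba,\bb)$ has genus $g\leq1+n/60$, then $|a_i|=|b_i|$ for all $i$.
\end{proposition}
\begin{proof}
Both tuples are small, so by Propositions \ref{prop:t}--\ref{prop:psl} their entries have order at most $10$. By symmetry, suppose that $k=|a_i|<\ell=|b_i|$. Lemma \ref{lem:genus} gives
\[\mu(\ba)-\delta(\ba)+\theta\leq\frac1{30},\qquad\text{where}\quad \theta=\frac1k-\frac1{{\rm lcm}(k,\ell)}=\frac{\ell-\gcd(k,\ell)}{k\ell}\geq\frac1\ell.\]
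If $N\neq A_5$, then $\mu-\delta>-1/18$. For $N=\PSL_2(7)$ this follows from \eqref{orbits}, which gives $\mu-\delta\geq-8/168$. For $N=\PSL_2(q)$ with $q\geq8$ it follows from $\mu>0$ and $H\geq36$; here we use $A\leq\PGL_2(9)$ when $q=9$. For all other $N$ it follows from Proposition \ref{prop:237}. As $\frac1{10}-\frac1{18}>\frac1{30}$, we have a contradiction.

If $A=S_5$, then a generating triple has exactly two odd entries, and \eqref{orbits} gives $\mu-\delta\geq-1/10$, while $\theta\geq1/6$. If $A=A_5$, then $\mu-\delta\geq-1/6$ and $\theta\geq4/15$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\ba,\bb)$ be the system of $f$, with entries $x_i$. By Proposition \ref{prop:orders}, $f$, $\ba$ and $\bb$ have the same type. In type $(2,3,7)$, formula \eqref{RH} reads
\begin{equation}\label{hurwitz}
g=1+\frac n{84}-\frac14\fix(x_1)-\frac13\fix(x_2)-\frac37\fix(x_3),
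\end{equation}
so $g\leq1+n/84$. If $N$ is not a group $\PSL_2(q)$, then the type is $(2,3,7)$ by Propositions \ref{prop:t} and \ref{prop:socle}. Proposition \ref{prop:237} and Lemma \ref{lem:genus} then give
\[\frac{g-1}n>\frac12\Bigl(\frac1{42}-\frac2{1015}\Bigr)=\frac{19}{1740},\]
so we are in case (5). Assume from now on that $N=\PSL_2(q)$, in characteristic $p$. Recall that $\ba$ and $\bb$ are inequivalent.

\emph{Type $(2,3,7)$.} Here $A=L$. By Macbeath \cite{Mac}, either $q=7$, or $q=p^3$ with $p\equiv\pm2,\pm3\pmod7$, or $q=p\equiv\pm1\pmod7$. In the last case each of the three classes of elements of order $7$ occurs in a generating triple, and these classes are not fused in $\Aut(L)$. By Lemma \ref{lem:rigid}, systems exist exactly in the last case, and $a_3$ is not conjugate to $b_3$. Thus $\fix(x_1)=q\pm1$, $\fix(x_2)=(q\pm1)/2$ and $\fix(x_3)=0$.

For $q=13$ the first two numbers are $12$ and $6$, so $g=9$. This is case (4). For $q=29$ they are $28$ and $15$, so $n=12180$ and $g=134=1+19n/1740$. For $q\geq41$ we get $(g-1)/n\geq\frac1{84}-\frac5{6q(q-1)}>\frac{19}{1740}$.

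The other types are those of Proposition \ref{prop:psl}.

\emph{Type $(2,2,2,3)$.} Here $A=A_5$ and $a_i$ is conjugate to $b_i$ for all $i$. So $2g-2=120-3\cdot32-22=2$, which is case (2). For existence, take a generating triple $(u,v,w)$ of $A_5$ with orders $5,2,3$. Two different factorizations of $u$ into two involutions give two generating tuples ending in $v,w$. They are inequivalent because $v$ and $w$ generate $A_5$.

\emph{Type $(3,3,5)$ with $A=A_5$.} Lift $a_1,a_2$ to matrices of trace $1$ in ${\rm SL}_2(5)$. Their product has trace $\pm2$, and trace $2$ would make the pair reducible. So the triple is unique up to equivalence, and there is no system.

\emph{Type $(2,3,9)$ with $A=\Aut(\PSL_2(8))$.} Here $a_2\notin L$, and on nine points the entries have cycle types $2^41$, $3^21^3$ and $9$. Up to $S_9$-conjugacy, such triples correspond to bicolored plane trees with the first two partitions as vertex degrees. Suppressing the vertices of degree $2$ leaves the plane tree with two trivalent vertices and four leaves, with one leaf marked. The unmarked tree has a rotation of order $2$, so there are two classes. Every automorphism of $A$ is inner, and hence acts trivially on $A/L\cong C_3$. So neither $\ba$ nor $\bb$ is $S_9$-conjugate to $(a_1,a_2^{-1},a_2a_1)$. They are therefore conjugate to each other, and there is no system.

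\emph{The remaining types.} Now $A\leq\PGL_2(q)$ and Lemma \ref{lem:rigid} applies. It leaves only the three cases below, with $a_3$ not conjugate to $b_3$. So the generators of $\langle x_3\rangle$ have no fixed points. In all other powers of the $x_i$ the two components are $L$-conjugate. Hence \eqref{fix} and \eqref{RH} give:
\[\begin{array}{c|c|c|c|c}
A&\text{type}&n&\orb(x_1),\orb(x_2),\orb(x_3)&g\\\hline
\PGL_2(7)&(2,3,8)&168&87,\ 58,\ 23&1\\
\PGL_2(11)&(2,4,5)&660&335,\ 171,\ 132&12\\
\PSL_2(17)&(2,3,8)&2448&1232,\ 822,\ 310&43
\end{array}\]
The last row has $g>1+n/60$, and the first two are cases (1) and (3). To see that these occur, put
\[a_1=\begin{pmatrix}1&0\\w&-1\end{pmatrix},\qquad a_2=\begin{pmatrix}0&-e\\1&e\end{pmatrix},\qquad a_3=(a_1a_2)^{-1}.\]
Take $e=1$ and $w=0,2$ for $q=7$, and take $e=2$ and $w=0,4$ for $q=11$. The invariant ${\rm tr}^2/\det$ of $a_3$ is $-e(w+1)^2$. Its values are $6,5$ modulo $7$ and $9,5$ modulo $11$, which give the two classes of elements of order $8$ and of order $5$ respectively. No proper subgroup of $\PGL_2(q)$ contains elements of both orders $|a_2|$ and $|a_3|$. So for each $q$ we have two inequivalent generating triples that agree modulo $L$.
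\end{proof}

\begin{rem}
Theorem \ref{main} and \eqref{generic} give $g\geq1+n/84-\frac14n^{2/3}-\frac{16}{21}n^{1/2}$ for every covering of type B. Hence for each $c<1/84$, the coverings with $g\leq1+cn$ have explicitly bounded degree. Theorem \ref{second} gives the best exponent in the error term for each fixed $L$. We do not determine the best exponent that is uniform in $L$.
\end{rem}

\section{Proof of Theorem \ref{second}}

\begin{proof}[Proof of the lower bound]
The bound is clear in case (1), so by Theorem \ref{main} we may assume that the type is $(2,3,7)$. Let $k_i$ be the number of cycles of $\rho(a_i)$. Then $k_i\geq t/|x_i|$, and $k_1+k_2+k_3\leq t+2$ by \eqref{RH}. Hence
\[k_1\leq\tfrac{11}{21}t+2,\qquad k_2\leq\tfrac5{14}t+2,\qquad k_3\leq\tfrac16t+2.\]
By \eqref{fix} and \eqref{cycles}, $\fix(x_i)\leq|L|^{k_i}$. Since $n\geq60$, formula \eqref{hurwitz} gives
\[1+\frac n{84}-g\leq|L|^2\Bigl(\frac14n^{11/21}+\frac13n^{5/14}+\frac37n^{1/6}\Bigr)\leq|L|^2n^{11/21}.\qedhere\]
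\end{proof}

\begin{proof}[Construction of the examples]
The group $L$ is generated by its involutions and has no quotient of order $2$. So it has a generating tuple $(w_1,\dots,w_R)$ of involutions with $R$ odd. Let $k>R$ be a prime.

Let $\Delta$ be the $(2,3,7)$ triangle group, and let $K_0$ be the kernel of an epimorphism $\Delta\to\PSL_2(7)$. Let $\Gamma_0$ be the preimage of a cyclic subgroup of order $4$. It has index $42$, and the standard generators of $\Delta$ fix $2$, $0$ and $0$ of its cosets. So $\Gamma_0$ is the fundamental group of a torus with two cone points of order $2$. A cyclic unramified covering of this torus of degree $k$ gives a subgroup $\Gamma\trianglelefteq\Gamma_0$, of index $t=42k$ in $\Delta$, with
\[\Gamma=\bigl\langle \xi,\eta,u_1,\dots,u_{2k}\ \big|\ u_j^2=1,\ [\xi,\eta]u_1\cdots u_{2k}=1\bigr\rangle.\]
Define epimorphisms $\alpha,\beta:\Gamma\to L$ as follows. Both send $u_j$ to $w_j$ for $j\leq R$, and both send $\eta$ and the other $u_j$ to $1$. Put $\alpha(\xi)=1$ and choose $\beta(\xi)\neq1$, so that $\ker\alpha\neq\ker\beta$.

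Let $K$ be the core of $\Gamma$ in $\Delta$. It contains $[K_0,K_0]$, so $\Gamma/K$ is solvable and $\alpha(K)=\beta(K)=L$. For $\gamma\in\{\alpha,\beta\}$ put $K_\gamma=K\cap\ker\gamma$. Then $\ker\gamma=C_\Gamma(K/K_\gamma)$. We claim that $K_\alpha$ and $K_\beta$ together have $2t$ distinct $\Delta$-conjugates.

Suppose $h\in N_\Delta(\Gamma)$ conjugates $K_\gamma$ to $K_{\gamma'}$, where $\gamma,\gamma'\in\{\alpha,\beta\}$. Then it conjugates $\ker\gamma$ to $\ker\gamma'$, so it permutes the $\Gamma$-classes of $u_1,\dots,u_R$. Involutions of $\Delta$ have centralizers of order $2$, so $N_\Delta(\Gamma)/\Gamma$ acts freely on the $2k$ classes of involutions of $\Gamma$. As $\gcd(R,2k)=1$, we get $h\in\Gamma$.

Thus $\Gamma$ is self-normalizing in $M=N_\Delta(K_\gamma)$. In particular $M\cap K_0\leq\Gamma$, so the image $C_4$ of $\Gamma$ in $\PSL_2(7)$ is self-normalizing in the image of $M$. Every subgroup of $\PSL_2(7)$ properly containing $C_4$ contains its normalizer, which is dihedral of order $8$. Hence $M=\Gamma$. An element conjugating $K_\alpha$ to $K_\beta$ would now normalize $\Gamma$, and so lie in $\Gamma$. This is impossible since $\ker\alpha\neq\ker\beta$, and the claim follows. As $L$ is nonabelian simple, the $2t$ quotients define an epimorphism $K\to L^{2t}$.

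Let $\Delta$ act by right translation on
\[\Omega=\{\varphi:\Delta\to L\ :\ \varphi(sh)=\alpha(s)\varphi(h)\beta(s)^{-1}\text{ for all }s\in\Gamma,\ h\in\Delta\}.\]
Evaluation at coset representatives identifies $\Omega$ with $L^t$, on which $K$ induces all left and right multiplications. The group $\Delta$ permutes the $t$ left factors transitively, and likewise the $t$ right factors. Its image is therefore primitive of type B, of degree $n=|L|^{42k}$.

Let $x_1,x_2,x_3$ be the images of the standard generators. The generators of orders $3$ and $7$ act freely on the cosets of $\Gamma$, so $\fix(x_2)=n^{1/3}$ and $\fix(x_3)=n^{1/7}$. The involution has $20k$ orbits of length $2$ on the cosets, and $2k$ fixed cosets, which correspond to the $u_j$. Hence
\[\fix(x_1)=|L|^{20k}\prod_{j=1}^{2k}|C_L(\alpha(u_j))|=\frac{n^{11/21}}{\prod_{j=1}^R|w_j^L|}.\]
Formula \eqref{hurwitz} gives the stated genus, with $C_L^{-1}=4\prod_{j=1}^R|w_j^L|$ independent of $k$.
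\end{proof}

\end{document}
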